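\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Invariance of Mock Alexander Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\"ug\"umc\"u and Kauffman that the mock Alexander polynomial is an invariant of starred links and linkoids in surfaces. We write the state sum as one coefficient of a product of linear forms in commuting variables of square zero. Each Reidemeister move then becomes a single identity, valid for all orientations, crossing signs, and positions of stars and endpoints.
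\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and Motivation}

Alexander \cite{Alex} obtained his polynomial by writing a linear form in the regions at each crossing of a link diagram, and taking a minor of the resulting matrix. In \emph{Formal Knot Theory} \cite{FKT}, Kauffman replaced this minor by a sum over states. A state matches the crossings with the regions, after two adjacent regions have been starred and set aside.

G\"ug\"umc\"u and Kauffman \cite{GK} observed that the same sum makes sense whenever the unstarred crossings and the unstarred regions are equal in number. The diagram may then have endpoints, lie in a surface of any genus, and carry stars in arbitrary places. Their main theorem \cite[Theorem 1]{GK} says that this sum, the \emph{potential} $\nabla_L(W,B)$, is invariant when $WB=1$. The invariant is called the \emph{mock Alexander polynomial}. It is studied further in \cite{EGKM,GKclock}, where the theorem is quoted from \cite{GK}.

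The potential is a permanent, so the row operations that one would apply to Alexander's determinant are not available. The proof in \cite{GK} instead lists the states near a Reidemeister move. The list depends on the orientations, on the positions of stars and endpoints, and on which regions are marked elsewhere. Several configurations are drawn there, and the others are left to the reader or referred to \cite{FKT}. The closest other argument that we know is due to Zibrowius \cite{Zib}. He defines a state sum for a tangle in a disk for each choice of marked boundary regions, proves a gluing formula, and compares these sums on the two sides of a move.

\subsection{Regions as variables}

We do not list any states. We make each region a variable of square zero, and we multiply the linear forms of the crossings. A Reidemeister move involves a small face $t$, which is a monogon, a bigon or a triangle. Only the coefficient of $t$ in the product of the forms at its corners matters. For a monogon this coefficient is $1$. For a bigon it is the sum of the two regions that the move joins. For a triangle it is computed on both sides of the move by the identity
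\[
m_1m_2+m_1m_3+m_2m_3=(m_1+m_2)(m_2+m_3)-m_2^2 .
\]
These calculations remain valid when some of the surrounding regions coincide or are starred. For this reason endpoints, stars and genus create no extra cases. We use no result from \cite{FKT,GK,Zib}, and no reduction to a generating set of oriented moves.

The ingredients are not new. Writing a permanent as a coefficient is classical; see \cite{FM} for the square-zero algebra used here. Our local coefficients play the role of the tangle state sums of \cite{Zib}, collected in one polynomial. The rule for joining two regions is the neck-cutting relation for $\mathbb Z[x]/(x^2)$, known from Khovanov homology \cite{Kh,BN}. Our contribution is to combine them into one calculation for each move.

\subsection{Organization of the paper}

Section \ref{sec:prelim} recalls the definitions. Section \ref{sec:invariance} proves the invariance theorem. In Section \ref{sec:more} we show that the same argument applies when a sequence of moves passes through diagrams with unequal numbers of unstarred regions and crossings. Section \ref{sec:discussion} is a short discussion.

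\section{Starred diagrams and their states}\label{sec:prelim}

Throughout, $\Sigma$ is a closed, connected, oriented surface of any genus.

\begin{definition}
A \emph{diagram} in $\Sigma$ is a generic immersion of finitely many oriented circles and intervals, with over and under information at each crossing. Its \emph{regions} are the components of its complement. It may carry finitely many \emph{stars}, each placed at a crossing or at a point of a region. A diagram is \emph{tight} if all its regions are disks. It is \emph{admissible} if no region has two stars and there are as many unstarred regions as unstarred crossings.
\end{definition}

The starred link and linkoid diagrams of \cite{GK} are admissible in this sense.

\begin{definition}
A \emph{move} is an isotopy of $\Sigma$, or a Reidemeister move RI, RII or RIII performed in a disk $\Delta$ that contains no star and no endpoint. Two admissible diagrams are \emph{star equivalent} if they are related by a sequence of moves between admissible diagrams.
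\end{definition}

The regions that meet $\partial\Delta$ may be starred, and need not be distinct. Sequences of moves through non-admissible diagrams are treated in Section \ref{sec:more}.

A crossing has four quadrants. The \emph{outgoing} quadrant lies between the two outgoing half-edges, the \emph{incoming} quadrant lies between the two incoming ones, and the other two are \emph{lateral}. They are labeled as in Figure \ref{fig:labels}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,strand/.style={thick,->,preaction={draw=white,-,line width=7pt}}]
\draw[strand] (1,-1)--(-1,1);
\draw[strand] (-1,-1)--(1,1);
\node at (0,.75) {$W$}; \node at (0,-.75) {$-B$};
\node at (-.75,0) {$1$}; \node at (.75,0) {$1$};
\begin{scope}[xshift=4.5cm]
\draw[strand] (-1,-1)--(1,1);
\draw[strand] (1,-1)--(-1,1);
\node at (0,.75) {$B$}; \node at (0,-.75) {$-W$};
\node at (-.75,0) {$1$}; \node at (.75,0) {$1$};
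\end{scope}
\end{tikzpicture}
\caption{The labels at a positive crossing (left) and a negative crossing (right).}
\label{fig:labels}
\end{figure}

\begin{definition}[\cite{GK}]
A \emph{state} of an admissible diagram $L$ is a choice of one quadrant at each unstarred crossing, such that each unstarred region contains exactly one chosen quadrant and the starred regions contain none. Its \emph{weight} is the product of the chosen labels. The \emph{potential} $\nabla_L(W,B)$ is the sum of the weights of all states.
\end{definition}

From now on $B=W^{-1}$, and we write $\nabla_L=\nabla_L(W,W^{-1})$. All labels are then units of $\mathbb Z[W^{\pm1}]$, and they have two properties.

\begin{enumerate}[(L1)]
\item At each crossing, the two products of opposite labels are negatives of each other.
\item Suppose that an edge is over at both ends, or under at both ends. Then the ratio of the label on its right to the label on its left has opposite values at the two ends.
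\end{enumerate}

For (L1), the two products are $1$ and $-1$. For (L2), we read from Figure \ref{fig:labels} that at a crossing of either sign the ratio right/left along a half-edge is
\[
\begin{array}{c|cc}
 & \text{outgoing} & \text{incoming}\\ \hline
\text{over} & W^{-1} & -W^{-1}\\
\text{under} & W & -W
\end{array}
\]
and every edge joining two crossings is outgoing at one end and incoming at the other.

\section{Invariance of the mock Alexander polynomial}\label{sec:invariance}

\subsection{A product formulation for the potential}

We regard the regions of $L$ as commuting variables over $\mathbb Z[W^{\pm1}]$, subject to $x^2=0$ for each region $x$. For a polynomial $F$ in these variables, $\langle F\rangle$ denotes the coefficient of the product of all the variables. If $t$ is a variable and $F=F_0+tF_1$, where $F_0$ and $F_1$ do not involve $t$, we write $[t]F=F_1$.

The \emph{form} of a crossing $v$ is the sum over its four quadrants
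\[
\ell_v=\sum(\text{label of the quadrant})\cdot(\text{region containing the quadrant}).
\]
Let $\omega_L$ be the product of the forms of all unstarred crossings, multiplied by one factor $x$ for each star lying in a region $x$. If $L$ is admissible, then
\begin{equation}\label{eq:product}
\nabla_L=\langle\omega_L\rangle .
\end{equation}
Indeed, a term in the expansion of $\omega_L$ is a choice of one quadrant at each unstarred crossing. It contains every variable exactly once precisely when that choice is a state, and its coefficient is then the weight of the state.

We need two algebraic facts.

\begin{lemma}\label{lem:join}
Let $y$ and $z$ be distinct variables, and let $\overline F$ be obtained from $F$ by identifying them. Then $\langle (y+z)F\rangle=\langle\overline F\rangle$, where the second bracket is taken over the smaller set of variables.
\end{lemma}

\begin{proof}
Write $F=F_0+yF_1+zF_2+yzF_3$, with no $F_i$ involving $y$ or $z$. Both sides equal the coefficient in $F_1+F_2$ of the product of the other variables.
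\end{proof}

\begin{lemma}\label{lem:triangle}
Suppose that $a,b,c,U,V$ do not involve $t$, and that $a^2=b^2=c^2=0$. Put $P=b+c$ and $Q=b-a$. Then
\[
[t]\,(t+a+U)(t-a+b+c)(t-c+V)=UV+PV+UQ-PQ .
\]
\end{lemma}

\begin{proof}
Call the factors $t+m_1$, $t+m_2$, $t+m_3$. The coefficient of $t$ is
\[
(m_1+m_2)(m_2+m_3)-m_2^2=(P+U)(Q+V)-m_2^2,
\]
and $m_2^2=2(bc-ab-ac)=2PQ$.
\end{proof}

\subsection{The three local identities}

Let $L$ and $L'$ differ by a Reidemeister move in a disk $\Delta$, where $L$ has at least as many crossings as $L'$. Then $\Delta$ contains a monogon, bigon or triangle $t$ of $L$. For RIII it also contains a triangle $t'$ of $L'$. We call all other regions \emph{outer}.

Each piece of an outer region in $\Delta$ is a disk meeting $\partial\Delta$ in one arc, with one exception: after an RII move, the piece between the two strands of $L'$ is a band. So for RI and RIII, the outer regions of $L$ and $L'$ correspond bijectively, and we give them the same names. For RII, the regions of $L'$ arise from the outer regions of $L$ by attaching a band from $y$ to $z$, where $y$ and $z$ are the regions opposite the bigon at its two corners.

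Let $\Pi$ and $\Pi'$ be the products of the forms of the crossings of $L$ and $L'$ in $\Delta$.

\begin{proposition}\label{prop:local}
For all orientations and crossing signs, and whether or not the outer regions meeting $\Delta$ are distinct,
\[
\text{\rm RI: }\ [t]\Pi=1,\qquad
\text{\rm RII: }\ [t]\Pi=y+z,\qquad
\text{\rm RIII: }\ [t]\Pi=[t']\Pi'.
\]
\end{proposition}

\begin{proof}
\emph{RI.} The corner of a monogon lies between an outgoing and an incoming half-edge. It is therefore lateral, and its label is $1$.

\smallskip
\emph{RII.} Let $x_1$ and $x_2$ be the regions across the two edges of the bigon. The two forms are $pt+\lambda x_1+\mu x_2+qy$ and $p't+\lambda'x_1+\mu'x_2+q'z$, where the coefficients are the labels. Hence
\[
[t]\Pi=(p\lambda'+p'\lambda)\,x_1+(p\mu'+p'\mu)\,x_2+p'q\,y+pq'\,z .
\]
The first two terms vanish by (L2). If the strands are oppositely directed, then $p,q,p',q'$ are all lateral labels. Otherwise $p$ and $q'$ are both outgoing or both incoming labels, at crossings of opposite signs, and so are $p'$ and $q$. In either case $pq'=p'q=1$.

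\smallskip
\emph{RIII.} Number the top, middle and bottom strands $1$, $2$, $3$. Name each piece of $\Delta$ by the set $I$ of strands that separate it from $t$ in $L$, and let $x_I$ be the region containing it. The six outer pieces keep their names in $L'$, and $t'$ lies on the far side of all three strands. See Figure \ref{fig:R3}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,strand/.style={thick,preaction={draw=white,line width=5pt}}]
\foreach \sh/\dd/\nm in {0/0.4/{t}, 6/-0.4/{t'}}{
\begin{scope}[shift={(\sh,0)}]
\draw[dotted] (0,0) circle (2);
\foreach \an/\nb in {30/3,270/2,150/1}{
\begin{scope}[rotate=\an]
\draw[strand] (\dd,-1.95)--(\dd,1.95);
\node at (\dd,2.25) {\small$\nb$};
\end{scope}}
\node at (0,0) {$\nm$};
\node at (150:1.55) {$x_1$}; \node at (90:1.55) {$x_{13}$};
\node at (30:1.55) {$x_3$}; \node at (330:1.55) {$x_{23}$};
\node at (270:1.55) {$x_2$}; \node at (210:1.55) {$x_{12}$};
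\end{scope}}
\end{tikzpicture}
\caption{An RIII move, with $L$ on the left and $L'$ on the right. The orientations are arbitrary.}
\label{fig:R3}
\end{figure}

Let $\ell_{ij}$ and $\ell'_{ij}$ be the forms at the crossing of strands $i$ and $j$ in $L$ and $L'$, and let $k$ be the third strand. The move carries this crossing to the other side of strand $k$ without changing its four labels. We divide both forms by the label of $t$ in $\ell_{ij}$, which multiplies $\Pi$ and $\Pi'$ by the same unit. By (L1), there are then units $u_{ij}$ such that
\begin{align*}
\ell_{ij}&=t+u_{ij}\,x_i+u_{ji}\,x_j-u_{ij}u_{ji}\,x_{ij},\\
\ell'_{ij}&=x_k+u_{ij}\,x_{ik}+u_{ji}\,x_{jk}-u_{ij}u_{ji}\,t'.
\end{align*}
Property (L2) applies to the edges of $t$ on strands $1$ and $3$. So we may write
\[
u_{12}=-u_{13}=\alpha,\qquad u_{31}=-u_{32}=\gamma,\qquad u_{21}=\beta,\qquad u_{23}=\delta .
\]
We absorb $\alpha$ and $\gamma$ into the variables by putting $s=\alpha\gamma\,t'$ and
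\[
(a,\,b,\,c,\,a',\,b',\,c')=(\alpha x_1,\ \alpha\gamma x_{13},\ \gamma x_3,\ -\gamma x_{23},\ x_2,\ -\alpha x_{12}).
\]
All these elements have square zero. With $P=b+c$, $Q=b-a$, $P'=b'+c'$ and $Q'=b'-a'$, the six forms become
\begin{align*}
\ell_{12}&=t+a+\beta P', & \gamma\,\ell'_{12}&=-\beta\,(s+a'-\beta^{-1}P),\\
\ell_{13}&=t-a+b+c, & \ell'_{13}&=s-a'+b'+c',\\
\ell_{23}&=t-c+\delta Q', & \alpha\,\ell'_{23}&=\delta\,(s-c'-\delta^{-1}Q).
\end{align*}
The right column has product $\alpha\gamma\,\Pi'$, in which the coefficient of $s$ is $[t']\Pi'$. Lemma \ref{lem:triangle}, applied to each column, gives
\begin{align*}
[t]\Pi&=\beta\delta P'Q'+\delta PQ'+\beta P'Q-PQ,\\
[t']\Pi'&=-\beta\delta\,\bigl(\beta^{-1}\delta^{-1}PQ-\delta^{-1}P'Q-\beta^{-1}PQ'-P'Q'\bigr).
\end{align*}
These two expressions are equal.
\end{proof}

\subsection{The invariance theorem}

\begin{theorem}[G\"ug\"umc\"u--Kauffman \cite{GK}]\label{thm:main}
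Let $WB=1$. Then star equivalent link or linkoid diagrams in a surface of any genus have the same potential.
\end{theorem}

\begin{proof}
An isotopy changes nothing, so let $L$ and $L'$ differ by a Reidemeister move as above. Write $\omega_L=F\,\Pi$. The factor $F$ comes from the stars and crossings outside $\Delta$, so it involves only outer regions. By \eqref{eq:product},
\[
\nabla_L=\langle F\cdot[t]\Pi\rangle ,
\]
where the bracket is now taken over the outer regions. For RI this equals $\langle F\rangle=\nabla_{L'}$ by Proposition \ref{prop:local}. For RIII it equals $\langle F\cdot[t']\Pi'\rangle=\nabla_{L'}$.

For RII it equals $\langle(y+z)F\rangle$. Both diagrams are admissible and have the same stars, and $L'$ has two fewer crossings. So $L'$ has two fewer regions, which forces $y\neq z$. By Lemma \ref{lem:join}, $\nabla_L=\langle\overline F\rangle=\langle\omega_{L'}\rangle=\nabla_{L'}$.
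\end{proof}

\section{More on non-admissible diagrams}\label{sec:more}

An RII move with $y=z$ does not preserve admissibility. This happens, for instance, when the move splits a diagram in the sphere. The definition of star equivalence in \cite{GK} does not say explicitly whether a sequence of moves may pass through such diagrams. We now show that it may, provided that the first and last diagrams are tight. Tightness is the standing assumption of \cite[Remark 1]{GK}.

\begin{definition}
Let $L$ be any diagram, and let $b_1(x)$ be the first Betti number of a region $x$. We put
\[
h_L=\prod_x(2x)^{b_1(x)},\qquad \widehat\nabla_L=\langle h_L\,\omega_L\rangle .
\]
\end{definition}

For a tight admissible diagram we have $h_L=1$, and so $\widehat\nabla_L=\nabla_L$. Weighting faces according to their Euler characteristic is a familiar device for other state sums; see \cite{JL}.

\begin{theorem}\label{thm:all}
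The polynomial $\widehat\nabla_L$ is unchanged by every move. In particular, two tight admissible diagrams have the same mock Alexander polynomial whenever they are related by moves through arbitrary diagrams.
\end{theorem}

\begin{proof}
We repeat the proof of Theorem \ref{thm:main} with $h_LF$ in place of $F$. This is allowed because $t$ is a disk, so that $h_L$ involves only outer regions. The moves RI and RIII preserve the homotopy types of the outer regions, so $h_L=h_{L'}$ and nothing changes.

For RII, a band is attached from $y$ to $z$, and we must show that
\begin{equation}\label{eq:band}
\langle(y+z)\,h_LF\rangle=\langle h_{L'}\overline F\rangle .
\end{equation}
If $y\ne z$, their Betti numbers add. Then $h_{L'}=\overline{h_L}$, and \eqref{eq:band} follows from Lemma \ref{lem:join}. If $y=z$, the band raises $b_1(y)$ by one. Then $h_{L'}=2y\,h_L=(y+z)h_L$ and $\overline F=F$.
\end{proof}

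Theorem \ref{thm:main} allows regions that are not disks, and Theorem \ref{thm:all} allows non-admissible intermediate diagrams. The next example shows that $\nabla$ is not invariant if both are allowed at once.

\begin{example}
Take three concentric circles in $S^2$, with regions $r_0,r_1,r_2,r_3$ in order, and put stars in $r_0$, $r_1$ and $r_3$. For $i=1,2$, let $L_i$ be obtained by an RII move across the annulus $r_i$. Each $L_i$ has two crossings and two unstarred regions, so it is admissible, but it is not tight. The two diagrams are related by moves through the original, non-admissible diagram. By Proposition \ref{prop:local}, $\nabla_{L_i}=\langle 2r_i\cdot r_0r_1r_3\rangle$. Thus $\nabla_{L_1}=0$ and $\nabla_{L_2}=2$.
\end{example}

\section{Discussion}\label{sec:discussion}

The calculation for RIII uses only (L1) and (L2), together with the facts that the labels are units and are carried along by the move. Orientations and crossing signs enter it only through the four units $\alpha,\beta,\gamma,\delta$, whose values are never needed.

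The product formulation also accounts for the skein relations, which are established in \cite{GK} under various hypotheses on the crossing and the stars. For $\widehat\nabla$ it is enough that the crossing be unstarred.

\begin{corollary}
Let $L_+$, $L_-$ and $L_0$ be diagrams that agree except at one place, where they have an unstarred positive crossing, an unstarred negative crossing and the oriented smoothing, respectively. Then
\[
\widehat\nabla_{L_+}-\widehat\nabla_{L_-}=(W-W^{-1})\,\widehat\nabla_{L_0}.
\]
\end{corollary}

\begin{proof}
Let $y$ and $z$ be the regions containing the outgoing and incoming quadrants. The forms of the two crossings differ by $(W-W^{-1})(y+z)$. The smoothing attaches a band from $y$ to $z$, so the argument for \eqref{eq:band} applies.
\end{proof}

\end{document}
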